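# Using a biased qubit to reconstruct complex systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit coupled to an uncharacterised quantum system carries a record of that system in its own dynamics. Pollock, Chęcińska, Pascazio and Modi showed that a strong static bias on the qubit exposes spectra, populations and two-time correlation functions, and asked what a treatment exact in the bias would reveal. We show that for generic finite-dimensional systems it reveals everything. One survival probability, known in any window of biases and times, determines the whole probe–system Hamiltonian and the mixed state of the system, up to a choice of basis. Neither a strong bias, a model of the coupling, nor any operation during the evolution is needed. For a system of dimension $d$, it suffices to know $4d^2$ probabilities taken at three bias values, and at least $4d^2-1$ are necessary. With two measurement bases, the result extends to every initial state other than the maximally mixed joint state, up to an explicit twofold ambiguity.

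## I. Introduction

Many quantum systems, from clusters of nuclear spins to molecules in junctions, can be reached only through a small probe. Whatever we learn about them must be read from the open dynamics of the probe. It is therefore important to know how much information that dynamics contains.

Pollock *et al.* [1] studied this question for a qubit with an adjustable energy splitting $\lambda$. The qubit is prepared in $|\alpha\rangle$, left for a time $\tau$, and then found in $|\beta\rangle$ with probability

$$
p_{\beta:\alpha}(\lambda,\tau)=\mathrm{tr}\!\left[(|\beta\rangle\langle\beta|\otimes\mathbb 1)\,e^{-iH\tau}(|\alpha\rangle\langle\alpha|\otimes\rho)\,e^{iH\tau}\right],\qquad H(\lambda)=V+\tfrac{\lambda}{2}\sigma_z\otimes\mathbb 1 .\tag{1}
$$

The system state $\rho$ is unknown, as is $V$, which contains the system Hamiltonian and the coupling. By expanding to second order in $1/\lambda$, they obtained correlation functions, conditional spectra and, in favourable cases, populations. The expansion needs a bias much larger than the coupling, and it limits the evolution time. They left open what an exact solution could reveal, though they did not expect it to be the whole system.

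Complete identification is known to be possible with stronger control. Burgarth and Yuasa [2] established it for controllable systems driven by arbitrary waveforms. Owari *et al.* [3] identify an environment using ancillas and operations on the probe, and Guo [4] uses multi-time measurements.

Prior knowledge of the Hamiltonian is another resource. There are methods for spin chains and other parametric models [5–7], and for translation- and rotation-invariant lattices at tunable temperature [8]. Two-body Hamiltonians can be learned efficiently when every spin can be pulsed [9]. Local identifiability from infinite-temperature autocorrelations is studied in Ref. [10].

Less is known when neither resource is available. Jagadish and Shaji [11] showed how coupling parameters can be extracted from the free dynamics of a qubit, and gave a worked example. Matsuura *et al.* [12] recover the Krylov Jacobi matrix of a probe observable at infinite temperature. Brahmachari *et al.* [13] learn Hamiltonians using static fields with access to all qubits, and suggest partial access as a further problem. There is also a negative result: constant inputs fail to identify a generic bilinear control system [14].

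Here we prove that Eq. (1) nevertheless determines both $V$ and $\rho$. To our knowledge, this is the first global uniqueness theorem for an unstructured Hamiltonian and an unknown mixed state, in arbitrary finite dimension, that uses only a statically biased qubit. The idea is to continue the observed spectral lines to complex bias, where they become branches of one algebraic function.

## II. Exact dependence on the probe energy splitting

Let the system have dimension $d\ge2$. Put $N=2d$, $Z=\sigma_z\otimes\mathbb 1$ and $\hbar=1$. As in Ref. [1], write

$$
V=\begin{pmatrix}A_0&B\\B^\dagger&A_1\end{pmatrix},\qquad A_i|n_i\rangle=\epsilon^i_n|n_i\rangle ,
$$

in the eigenbasis of the bias. We fix the zero of energy by $\mathrm{tr}\,V=0$.

A *model* is a pair $(V,\rho)$. Two models are *equivalent* if they differ by a unitary on the system alone, in which case no experiment on the probe distinguishes them. Data *identify* a model if every model of dimension at most $d$ that reproduces them is equivalent to it. Some restriction on dimension is unavoidable, since a decoupled spectator can always be added. "Almost every" refers to Lebesgue measure.

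Let $R$ be the initial joint state and let $O=(2|\beta\rangle\langle\beta|-\mathbb 1)\otimes\mathbb 1$. If $H(\lambda)$ has levels $E_j$ and spectral projectors $\Pi_j$, then

$$
2p_{\beta:\alpha}-1=\sum_{j,k}\mathrm{tr}[O\,\Pi_jR\,\Pi_k]\;e^{-i(E_j-E_k)\tau}.\tag{2}
$$

Equation (1) is entire in $(\lambda,\tau)$. Two models that agree in an open window therefore agree everywhere, however weak the biases in that window are.

The frequencies in Eq. (2) are not enough for identification, because continuous families of inequivalent matrix pencils share a characteristic polynomial [15]. Each amplitude is the product of a matrix element of $O$ and a matrix element of $R$, both unknown. The task is to show that these products factorise in only one way.

Our assumption on $V$ concerns the discriminant

$$
\Delta(\lambda)=\prod_{j<k}\big(E_j(\lambda)-E_k(\lambda)\big)^2 ,
$$

a polynomial of degree at most $2d^2$. We call $V$ **regular** if $\Delta$ has $2d^2$ distinct complex roots. This is the nonvanishing of a polynomial in the entries of $V$. Hence, if a linear family of Hamiltonians has one regular member, almost every member is regular. The following test is proved in Appendix A.

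**Proposition.** *Suppose that $A_0$ and $A_1$ are nondegenerate and that the $d^2$ numbers*

$$
\epsilon^1_m-\epsilon^0_n+2i\,|\langle n_0|B|m_1\rangle|\tag{3}
$$

*are distinct and nonreal. Then replacing $B$ by $gB$ gives a regular $V$ for all but finitely many real $g$.*

These conditions can be met in every dimension, so almost every $V$ is regular. For regular $V$ and almost every bias, Eq. (2) contains exactly $d(2d-1)$ positive frequencies (Appendix B). The dimension can therefore be read from the data.

## III. Identifying the system

Call a probe state *tilted* if $0<|\langle\sigma_z\rangle|<1$. Our main result, proved in Appendices B and C, uses one preparation and one measurement.

**Theorem 1.** *Let $V$ be regular. For almost every $|\alpha\rangle$ and every tilted $|\beta\rangle$, the following holds for almost every $\rho$: the function $p_{\beta:\alpha}$, on any nonempty open set of biases and times, identifies $(V,\rho)$. In particular, the survival probability $p_{\alpha:\alpha}$ suffices.*

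The data thus fix all matrix elements of $A_0$, $A_1$, $B$ and $\rho$ in a common basis, including their phases. They also fix every multi-time correlation function and the response of the probe to any control sequence.

A particular state, such as a Gibbs state, could lie in the exceptional set of Theorem 1. For generic $V$, a second measurement basis removes this concern and also allows initial correlations (Appendix D).

**Theorem 2.** *For almost every $V$, the following holds for every joint initial state $R\neq\mathbb 1/N$ that is independent of the bias. Suppose another Hamiltonian and joint state, with system dimension at most $d$, give the same $\langle\sigma_z\rangle$ and $\langle\sigma_x\rangle$ on a nonempty open set of $(\lambda,\tau)$. Then they are equivalent either to $(V,R)$ or to*

$$
\tilde V=-\sigma_yV^{T}\sigma_y,\qquad \tilde R=\mathbb 1/d-\sigma_yR^{T}\sigma_y ,\tag{4}
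$$

*where $\sigma_y$ acts on the probe.*

The pair (4) does reproduce the data, but $\tilde R$ is a state only if $R\le\mathbb 1/d$. For $R=|\alpha\rangle\langle\alpha|\otimes\rho$ this requires $\rho=\mathbb 1/d$. Identification is therefore unique for every other system state.

Very little of the $(\lambda,\tau)$ plane has to be explored (Appendix E).

**Theorem 3.** *Fix $d$, two biases $\lambda_1\neq\lambda_2$ and an interval of times. For almost every $|\alpha\rangle$:*

*(a) There are $4d^2-1$ settings, with biases in $\{\lambda_1,\lambda_2\}$ and times in that interval, such that after adding almost any further setting $(\lambda_3,\tau)$, the $4d^2$ survival probabilities identify almost every model.*

*(b) Survival probabilities at fewer than $4d^2-1$ fixed settings identify only a null set of models. So does the entire survival curve at a single bias.*

*(c) Suppose a bound on $\|V\|$ is known and each setting in (a) is repeated $n$ times. For almost every model, the global least-squares estimate has root-mean-square error $O(n^{-1/2})$ up to equivalence. The constant depends on the model, the settings and the bound.*

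If the system is known to be pure, the inversion can generically be done in closed form. Let $P=|\alpha\rangle\langle\alpha|\otimes\mathbb 1$ and $Q=\mathbb 1-P$. At a fixed bias, the frequencies give the levels up to a common sign, by the argument in Appendix B. Choose eigenvector phases so that the initial vector has components $\psi_j>0$. The amplitudes of $1-p_{\alpha:\alpha}$ are then $L_{jk}=Q_{kj}\psi_j\psi_k$. Those with $j\ne k$ are measured, and the rest follow because each row of $L$ sums to zero. The identity $Q^2=Q$ becomes

$$
L\,\mathrm{diag}(\psi_j^{-2})\,L=L.\tag{5}
$$

This equation is linear in the $\psi_j^{-2}$, and its solution is generically unique by condition (ii) of Appendix E. It yields $Q$ and $P$ in the energy basis.

To combine different biases, use the probe basis $|\alpha\rangle,|\alpha^\perp\rangle$, in which

$$
H=\begin{pmatrix}V_++\frac\lambda2\cos\vartheta&T+\mu\\T^\dagger+\mu&V_--\frac\lambda2\cos\vartheta\end{pmatrix},\qquad\mu=\tfrac\lambda2\sin\vartheta .\tag{6}
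$$

Here $\vartheta$ is the tilt angle. The known slope of $\mathrm{tr}[PH]$ in $\lambda$ fixes the sign of the levels. The eigenvectors of $PHP$, with phases fixed by the initial vector, give a system basis that is independent of $\lambda$. In this basis we know $V_+$, the state, $(T+\mu)(T+\mu)^\dagger$ and $(T+\mu)V_-(T+\mu)^\dagger$.

Three biases then give $V_-$, $T+T^\dagger$, $TV_-+V_-T^\dagger$ and $TT^\dagger$. In the eigenbasis of $V_-$, the middle two determine $T$ apart from $\mathrm{Im}\,T_{nn}$. These remaining numbers follow linearly from the off-diagonal entries of $TT^\dagger$, provided the products $T_{nm}T_{mn}$ with $n\neq m$ are nonreal.

## IV. Example systems

Physical Hamiltonians have structure, so it matters that Theorem 1 applies to every regular $V$. We check this for the two classes of system considered in Ref. [1].

### Spin systems

A flux qubit near a spin cluster is described in Ref. [1] by $V=\mathbb 1\otimes H_{\rm spin}+g\,\sigma_x\otimes B$, so that $A_0=A_1$. Suppose that $H_{\rm spin}$ has nondegenerate levels and gaps. Suppose also that, in its eigenbasis, $B$ has no zero entry and the $|B_{nn}|$ are distinct. The numbers (3) are then distinct and nonreal, and Theorem 1 applies at all but finitely many coupling strengths.

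For any number $M$ of spins, we can instead take $A_0=\sum_ih_i\sigma^{(i)}_z$, $A_1=\sum_ih_i'\sigma_x^{(i)}$ and $B=\mathbb 1$, with rationally independent fields. The real parts in Eq. (3) are distinct, and $|\langle n_0|B|m_1\rangle|=2^{-M/2}$. This Hamiltonian has only one- and two-body terms. Consequently, almost every two-body Hamiltonian on the probe and $M$ spins is regular.

### Vibrational modes

For a donor–acceptor pair, $A_0$ and $A_1$ are the vibrational Hamiltonians of the two charge states. The operator $B$ is the tunnelling amplitude times the identity. Consider a model truncated to $d$ vibrational states, with nondegenerate levels. The Proposition asks that the Franck–Condon factors $|\langle n_0|m_1\rangle|^2$ be nonzero, and that they differ for transitions of equal energy. Theorem 1 then gives both vibrational Hamiltonians and a generic vibrational state, without assuming harmonicity or thermal equilibrium.

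## V. Discussion

For generic finite systems, the question left open in Ref. [1] has the strongest possible answer: the exact bias dependence determines the system completely. In particular, two-time data at static biases fix the full multi-time process [16] of the minimal model.

This is consistent with the negative result of Ref. [14]. That construction rests on transposition, which exchanges the initial state and the readout. The same possibility appears at the end of Appendix C, where it is excluded by comparing the eigenvalue multiplicities of the state and the observable.

The results have limits. They assume that the probe and system together are closed and finite-dimensional, and that the same initial state is restored in each run. The expansion of Ref. [1] also applies to continua. We have not bounded the constant in Theorem 3(c), which may grow quickly with $d$ or as the observation window shrinks. We give no efficient algorithm for mixed states. The conditions used for Theorem 2 fail when $A_0=A_1$, so thermal states of that family are not covered. Finally, one bias value is too few and three are enough, but we do not know whether two suffice.

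## Appendix A: Levels and eigenvectors at complex bias

Treating eigenvectors as functions on a spectral curve is a standard tool in the theory of integrable systems [17]. We use analytic perturbation theory as presented in Ref. [18]. Let $\chi(E,\lambda)=\det(E-H(\lambda))$.

*Large bias.* The levels form two bands, $\lambda/2+\epsilon^0_n+O(1/\lambda)$ and $-\lambda/2+\epsilon^1_m+O(1/\lambda)$. Hence $\deg\Delta\le2d^2$, with equality exactly when $A_0$ and $A_1$ are nondegenerate.

*Proof of the Proposition.* At $g=0$, the levels labelled $n$ and $m$ cross at $\lambda_0=\epsilon_m^1-\epsilon_n^0$, forming an eigenvalue of multiplicity exactly two. Write $B_{nm}=\langle n_0|B|m_1\rangle$. The squared difference of the two levels is holomorphic near $(\lambda_0,0)$. By degenerate perturbation theory, it equals $(\lambda-\lambda_0)^2+4g^2|B_{nm}|^2$ up to third-order terms.

Substituting $\lambda=\lambda_0+gx$ and using the implicit function theorem gives two roots $\lambda_0\pm2ig|B_{nm}|+O(g^2)$. By hypothesis, these $2d^2$ roots are distinct for small $g\ne0$. The discriminant of $\Delta$ is therefore a nonzero polynomial in $g$. ∎

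For the rest of this appendix, $V$ is regular.

*Branch points.* Near a root $\lambda_0$ of $\Delta$, factor $\chi$ into clusters of coalescing levels. In a cluster of size $m$, the levels differ by $O(|\lambda-\lambda_0|^{1/m})$. The cluster thus contributes a zero of order at least $m-1$ to $\Delta$.

Since the root is simple, exactly two levels coalesce, and their squared difference has a simple zero. With $t^2=\lambda-\lambda_0$, they are $E_1(t)$ and $E_2(t)=E_1(-t)$, where $\dot E_1(0)\neq0$. Moreover, $\partial_\lambda\chi=-\frac12\mathrm{tr}[Z\,\mathrm{adj}(E-H)]$ is nonzero there. So the adjugate is nonzero and has rank one.

*Monodromy.* Suppose continuation in $\lambda$ did not permute the levels transitively. Then $\chi=\chi_1\chi_2$ with nonconstant polynomial factors, and $\Delta$ is divisible by the square of their resultant. Some root of $\chi_1$ and some root of $\chi_2$ lie in different bands, while differences within a band tend to nonzero constants. The resultant is therefore nonconstant, which gives $\Delta$ a multiple root.

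Thus $\chi$ is irreducible and the monodromy group is transitive. Since it is generated by transpositions, it is the full symmetric group $S_N$. Two consequences follow.

- **(A1)** If $\sum_jm_jE_j\equiv0$ with constant $m_j$, all the $m_j$ are equal. To see this, apply a transposition and subtract.
- **(A2)** A constant matrix that commutes with every $H(\lambda)$ is scalar. Otherwise one of its eigenspaces would give a proper factor of $\chi$.

Let $\Gamma$ be the compact Riemann surface of pairs $(\lambda,E_j)$. Let $Y$ be that of triples $(\lambda,E_j,E_k)$ with $j\ne k$. Both are connected, as is the surface of ordered triples of distinct levels. Rellich's theorem, applied to $Z/2+tV$ with $t=1/\lambda$, gives holomorphic eigenvalues and eigenvectors at $t=0$. There is thus no branching at infinity. By the Riemann–Hurwitz formula, $\Gamma$ has genus $(d-1)^2\ge1$.

*Frames.* Near any point of $\Gamma$, choose holomorphic, nonvanishing left and right eigenvectors $l_j$ and $r_j$. At finite $\lambda$, a row and a column of the adjugate will do. At a branch point, $r_2(t)=r_1(-t)$ and $l_2(t)=l_1(-t)$. Write

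$$
\nu_j=l_jr_j,\qquad \Pi_j=r_jl_j/\nu_j,\qquad M_{jk}=l_jMr_k .
$$

By (A2), $M_{jk}$ vanishes identically on $Y$ only if $M$ is scalar.

Taking the trace of the adjugate shows that $\nu_j$ equals $\prod_{k\ne j}(E_j-E_k)$ times a nonvanishing function. At infinity, $\nu_j\neq0$. If another Hermitian pencil $H'(\lambda)$ has the same $\chi$, we can therefore choose its frames with $\nu_j'=\nu_j$. We always do so.

## Appendix B: Comparing two models

Let $V$ be regular and $R$ nonscalar. Suppose that $(\hat V,\hat R)$, of no larger dimension, gives the same expectation of $O$ for all $\lambda$ and $\tau$.

*Frequencies.* By (A1), the $N(N-1)$ gaps are distinct nonzero functions of $\lambda$. By (A2), none of their amplitudes vanishes identically. For all real $\lambda$ outside a discrete set, Eq. (2) therefore has $N(N-1)$ distinct nonzero frequencies. The second model must then have the same dimension and the same gaps. One matching of the gaps holds for uncountably many $\lambda$, and hence identically by analyticity.

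Write $\hat E_1-\hat E_j=E_{a(j)}-E_{b(j)}$ for $j\ge2$. The difference of any two of these is again a gap. By (A1), any two of the pairs $(a(j),b(j))$ share their first or their second index. Hence they all share the first index, or they all share the second. Since both Hamiltonians are traceless, relabelling gives $\hat E_j=sE_j$ with one sign $s=\pm1$.

Define

$$
(H',O',R')=\begin{cases}(\hat H,O,\hat R),&s=1,\\(-\hat H^{T},O^{T},\hat R^{T}),&s=-1.\end{cases}
$$

Transposing inside the trace shows that this triple gives the same data. The pencil $H'=V'+s\lambda Z/2$ has the same $\chi$ as $H$. Equating amplitudes and continuing analytically gives

$$
O'_{kj}R'_{jk}=O_{kj}R_{jk}\quad\text{on }Y.\tag{B1}
$$

*Amplitudes.* The next lemma reduces uniqueness to an absence of poles.

**Lemma.** *Let $H'$ be a Hermitian pencil with the same $\chi$ as $H$. Let $M$ and $M'$ be constant nonscalar matrices, with elements taken in the frames of $H$ and $H'$ respectively. Suppose that $f_{jk}=M'_{jk}/M_{jk}$ has no pole on $Y$. Then $H'=GHG^\dagger$ for a constant unitary $G$. In the frames $r_j'=Gr_j$ and $l_j'=l_jG^\dagger$, the ratio $f_{jk}$ is a nonzero constant $c$.*

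*Proof.* For distinct indices, the products $f_{jk}f_{kj}$ and $f_{jk}f_{km}f_{mj}$ do not depend on the frames. They are holomorphic functions on compact connected surfaces, and so are nonzero constants $\varphi_2$ and $\varphi_3$.

Multiplying a triple product by its reverse gives $\varphi_3^2=\varphi_2^3$. With $c=\varphi_3/\varphi_2$, we have $\varphi_2=c^2$ and $\varphi_3=c^3$. Locally, therefore, $f_{jk}=c\,g_j/g_k$, where $g_N=1$ and $g_j=f_{jN}/c$. We take level $N$ to be unbranched.

The $g_j$ are holomorphic and nonvanishing, because $f_{jN}f_{Nj}=c^2$. At a branch point, $g_2(t)=g_1(-t)$ and the other $g_j$ are even in $t$. Rescaling $r_j'\to g_jr_j'$ and $l'_j\to l_j'/g_j$ makes $f_{jk}=c$.

Define $G(\lambda)$ locally by $Gr_j=r_j'$. This matrix is holomorphic and invertible at every unbranched point, including infinity. At a branch point, consider

$$
\frac{r_1+r_2}{2},\quad\frac{r_1-r_2}{2t},\quad r_3,\ \dots,\ r_N .
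$$

These vectors are holomorphic in $\lambda$. They form a basis at $t=0$, because $(H-E_1)\dot r_1=\dot E_1r_1\ne0$ there. The primed vectors have the same properties, so $G$ is holomorphic and invertible at the branch point too.

The conditions that $G^{-1}H'G=H$ and that $G^{-1}M'G-cM$ commute with $H$ fix $G$ up to a scalar, since the $M_{jk}$ are generically nonzero. Conjugation by $G(\lambda)$ is thus a globally defined holomorphic function on the Riemann sphere. By Liouville's theorem it is constant, so we may take $G$ constant.

Finally, Hermiticity implies that $G^\dagger G$ commutes with every $H(\lambda)$. By (A2), $G$ can be normalised to be unitary. ∎

*Consequences.* Suppose the Lemma applies to $(O,O')$ or to $(R,R')$. By Eq. (B1), one ratio is $c$ and the other is $1/c$. By (A2), the corresponding operators are proportional up to an added scalar. Since $O$ and $O'$ are traceless and square to $\mathbb 1$, we obtain $c=\pm1$ and

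$$
G^\dagger O'G=cO,\qquad G^\dagger R'G-\frac{\mathbb 1}N=c\Big(R-\frac{\mathbb 1}N\Big),\qquad G^\dagger ZG=sZ .\tag{B2}
$$

Also, $\mathrm{tr}[ZO]=\mathrm{tr}[ZO']=sc\,\mathrm{tr}[ZO]$. Hence $s=c$ whenever $\mathrm{tr}[ZO]\neq0$.

## Appendix C: Proof of Theorem 1

We use two classical results [19, 20].

- *Uniform position.* Let an irreducible complex curve of degree $\delta$ span a projective space of dimension at least two. As a hyperplane moves among those that meet the curve transversally, its $\delta$ intersection points undergo all permutations.
- *Abel's theorem.* The Abel–Jacobi map $\mathcal A:\Gamma\to\mathrm{Jac}\,\Gamma$ sums to zero over the divisor of any meromorphic function. It is injective when $\Gamma$ has positive genus.

Write $p,q\in\Gamma$ for the two projections of $y\in Y$. Put $a=|\alpha\rangle$ and $b=\langle\alpha|$, acting on the probe index. Then

$$
R_{jk}=\mathrm{tr}[\rho\,\iota(y)],\qquad \iota(y)=\big(b\,r(q)\big)\big(l(p)\,a\big),
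$$

where $\iota(y)$ is a $d\times d$ matrix. We first show that, for almost every $\alpha$, this matrix never vanishes and defines a projective map that is birational onto its image.

*The matrix $\iota$ never vanishes.* Regard $r$ and $l$ as $2\times d$ matrices. If either had rank one at infinitely many points, both would have rank one everywhere, since $l\propto r^\dagger$ at real bias.

The identity $l_jr_k=0$ would then factor into a probe overlap and a system overlap. As $Y$ is connected, one of the two would vanish identically. At real bias this gives $N$ nonzero orthogonal vectors in $\mathbb C^2$ or in $\mathbb C^d$, which is impossible.

Thus $r$ and $l$ have rank two at all but finitely many points. Each exceptional point excludes at most two values of $\alpha$.

*The map is birational.* We need an elementary fact. If $r$ has rank two and $\tilde r$ is not a multiple of $r$, then $b\tilde r$ and $br$ are linearly dependent for at most two $b\in\mathbb P^1$. Indeed, dependence at $b_1$, $b_2$ and $b_1+b_2$ forces the proportionality constants to agree.

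Choose $y_0=(p_0,q_0)$ over an unbranched finite $\lambda_0$, such that $l(p_0)$ and $r(q_0)$ have rank two and $\partial_\lambda r(q_0)$ is not a multiple of $r(q_0)$. This is possible because $r$ is projectively nonconstant.

For $q\ne q_0$, the vector $r(q)$ is not a multiple of $r(q_0)$. At equal bias their eigenvalues differ. At different biases, a common eigenvector would be an eigenvector of $Z$ and so have rank one. The same holds for $l$.

Now let $a$ and $b$ vary independently. For all but finitely many $a$, the algebraic set of points $p$ with $l(p)a\parallel l(p_0)a$ contains no point over $\lambda_0$ except $p_0$. This set is then finite. Only finitely many $y\ne y_0$ project into it, and each of them has $q\ne q_0$. Each therefore satisfies $b\,r(q)\parallel b\,r(q_0)$ for at most two $b$.

The pairs $(a,b)$ for which some $y\neq y_0$ has the same image as $y_0$ form a constructible set, by Chevalley's theorem. We have shown that all but finitely many of its slices are finite. It therefore lies in an algebraic curve, which meets the Bloch sphere $b=a^\dagger$ in a null set.

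Taking $\tilde r=\partial_\lambda r(q_0)$ shows that the map is an immersion at $y_0$ for all but at most two $b$. A map of compact curves with a single, unramified preimage over some point has degree one. This proves birationality.

*Possible poles.* Fix such an $\alpha$ and consider a second model with the same data. By Eq. (B1),

$$
f_{jk}=R'_{jk}/R_{jk}=O_{kj}/O'_{kj}.
$$

Let $S$ and $S_0$ be its divisors of poles and zeros. Then $S$ is contained in the zero divisor $D_\rho$ of $R_{jk}$, and also in that of $O'_{kj}$. Similarly, $S_0$ is contained in the zero divisor of $O_{kj}$. That divisor depends neither on $\rho$ nor on the second model.

Put $w(y)=\mathcal A(p)+\mathcal A(q)$, and extend $w$ additively to divisors. The product $f_{jk}f_{kj}$ is a meromorphic function on $Y$. Multiplying it over the sheets of $Y\to\Gamma$ gives a meromorphic function on $\Gamma$, and Abel's theorem yields

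$$
w(S)=w(S_0)\in\mathcal F .\tag{C1}
$$

Here $\mathcal F$ is a finite set that depends only on $V$ and $\beta$.

*Either all the zeros are poles, or none is.* Allow $\rho$ to be a complex matrix, so that $D_\rho$ is a hyperplane section of $\iota(Y)$. This curve is not a line, because $Y$ has positive genus. On a nonempty Zariski-open set $U$ of matrices, the section is transversal and $D_\rho$ consists of $\delta$ distinct points.

Fix $0<m<\delta$. By uniform position, the pairs $(\rho,S)$ with $S\subset D_\rho$ and $|S|=m$ form a connected cover of $U$. The function $w(S)$ is holomorphic on this cover.

Suppose it were constant. Exchanging a point of $S$ with a point outside $S$ shows that $w$ takes a single value on each $D_\rho$. Then $m\,w(y)$ takes one value at infinitely many points, so $w$ is constant on $Y$. But $w$ differs at $(\lambda,E_1,E_2)$ and $(\lambda,E_1,E_3)$, because $\mathcal A$ is injective.

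Hence $w(S)$ is nonconstant, and Eq. (C1) holds only on a proper analytic subset of the cover. Its image in $U$ meets the Hermitian matrices in a null set, as does the complement of $U$. These sets are invariant under scaling, so they are also null among density matrices. For almost every $\rho$, therefore, every competing model has $S=0$ or $S=D_\rho$. We may also assume $\rho\ne\mathbb 1/d$.

*The two cases.* If $S=D_\rho$, then $O'_{kj}/R_{jk}$ has no poles. Apply the Lemma to the pencil $H'^T$ with $M=R$ and $M'=O'^T$. It follows that $R$, like $O$, has two eigenvalues, each of multiplicity $d$. This forces $\rho=\mathbb 1/d$, which we excluded.

If $S=0$, Eq. (B2) holds. The value $c=-1$ would require $\mathbb 1/d-R\ge0$, again forcing $\rho=\mathbb 1/d$. Since $\beta$ is tilted, $s=c=1$. Then $G$ commutes with $Z$ and $O$, which generate all probe operators. Thus $G=\mathbb 1\otimes u$, and the models are equivalent. ∎

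## Appendix D: Proof of Theorem 2

Let $X=\sigma_x\otimes\mathbb 1$. We prove the theorem for every regular $V$ that satisfies two conditions.

1. $Z_{jk}$ and $X_{jk}$ have no common zero on $Y$ at finite $\lambda$.
2. All overlaps $\langle n_0|m_1\rangle$ are nonzero, as are all off-diagonal elements of $B+B^\dagger$ in the eigenbases of $A_0$ and $A_1$.

*The conditions are generic.* This is clear for the second condition. If the first fails, some $H(\lambda)$ has left and right eigenvectors with $lr=lZr=lXr=0$.

If $r$ has rank two, these are three independent conditions on $l$. If $r$ has rank one, they are two conditions, and such $r$ have codimension $d-1\ge1$. The projective pairs $(l,r)$ thus form a set of dimension at most $2N-5$.

For each pair, the complex matrices that preserve the flag $\mathbb Cr\subset\ker l$ have codimension $2N-3$. The offending matrices $H$ therefore have dimension at most $N^2-2$. The offending $V=H-\lambda Z/2$ have dimension at most $N^2-1$. This set is invariant under energy shifts, and it meets the traceless Hermitian matrices in a null set.

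*There are no poles.* Applying Eq. (B1) to both observables gives

$$
f_{jk}=Z'_{jk}/Z_{jk}=X'_{jk}/X_{jk}.
$$

By condition 1, this ratio has no pole at finite bias. At infinity, put $t=1/\lambda$. For levels in different bands, $X_{jk}$ tends to a nonzero overlap.

In the upper band, the two probe components of $r$ are $|n_0\rangle+O(t)$ and $tB^\dagger|n_0\rangle+O(t^2)$. Hence

$$
X_{jk}=t\,\langle n_0|B+B^\dagger|n_0'\rangle+O(t^2),
$$

which has a simple zero. The lower band gives the same expression in the eigenbasis of $A_1$, with the opposite sign. In both cases $X'_{jk}$ also vanishes at $t=0$, since its two eigenvectors lie in the same eigenspace of $Z$. So $f_{jk}$ has no pole.

*Conclusion.* Equation (B2) now holds for both $Z$ and $X$, with $s=c$. If $c=1$, then $G=\mathbb 1\otimes u$. If $c=-1$, then $G$ anticommutes with $Z$ and $X$, so $G=\sigma_y\otimes u$. Undoing the transposition gives Eq. (4). Conversely, that pair reproduces the data because $O^T=-\sigma_yO\sigma_y$ and $\mathrm{tr}\,O=0$. ∎

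## Appendix E: Proof of Theorem 3

We first show that two biases identify a generic model to first order.

*One bias, in the energy basis.* Let $\mathcal M$ be the connected analytic manifold of pairs $(P,R)$, where $P$ is a rank-$d$ orthogonal projector and $R=PRP$ is Hermitian with unit trace. Put $Q=\mathbb 1-P$ and $L_{jk}=Q_{kj}R_{jk}$. We claim that, at almost every point, $\delta L=0$ implies

$$
\delta P=[D,P],\qquad\delta R=[D,R]\tag{E1}
$$

for a diagonal anti-Hermitian $D$.

Start at a point $R=|\psi\rangle\langle\psi|$ with all $\psi_j\neq0$. Any variation has the form $\delta R=DR+RD^\dagger+K$. Here $D$ is diagonal, and $K$ is supported on the part of $\mathrm{ran}\,P$ orthogonal to $\psi$. Let $\tilde K_{kj}=K_{jk}/(\psi_j\bar\psi_k)$, and let $\circ$ denote the entrywise product. Then $\delta L=0$ reads

$$
\delta Q=-QD-D^\dagger Q-Q\circ\tilde K .
$$

Variations of a projector satisfy $P\,\delta Q\,P=Q\,\delta Q\,Q=0$. These identities give $K=0$ and then $D+D^\dagger=0$, which is Eq. (E1), provided that:

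- (i) $P(Q\circ\tilde K)P=0$ implies $K=0$;
- (ii) $QD'Q=0$ implies $D'=0$ for diagonal $D'$.

Both are maximal-rank conditions on the connected manifold of pairs $(P,\psi)$. It suffices to find one example of each.

For (i), take the Fourier vectors $|m\rangle_j=N^{-1/2}e^{2\pi ijm/N}$, with $\psi=|0\rangle$ and $P=\sum_{m=0}^{d-1}|m\rangle\langle m|$. Write $K=\sum_{s,t=1}^{d-1}\kappa_{st}|s\rangle\langle t|$, and set $\kappa_{st}=0$ outside this range. For $0\le a,b<d$,

$$
F_{ab}:=\langle a|Q\circ\tilde K|b\rangle=\sum_{m=d}^{N-1}\kappa_{m-b,\,m-a}.
$$

Thus $\kappa_{d-b,\,d-a}=F_{ab}-F_{a-1,b-1}$ for $a,b\ge1$, and (i) holds.

For (ii), choose $N$ vectors spanning $\mathbb C^d$ whose rank-one projectors are linearly independent. This is possible because $N\le d^2$. Use them as the rows of an $N\times d$ matrix, and let $Q$ project onto its column space.

The kernel of the differential therefore has dimension at most $N-1$ at one point of $\mathcal M$, and hence at almost every point. The variations (E1) always lie in the kernel. They span $N-1$ dimensions when $P$ has no zero entry. This proves the claim.

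*Two biases.* Take a tilted $\alpha$ and a generic model. Consider a variation that leaves both survival curves unchanged to first order. At each bias, the gaps are distinct and their amplitudes are nonzero. The functions $e^{-i\omega\tau}$ and $\tau e^{-i\omega\tau}$ are linearly independent, so $\delta E_j=0$ and $\delta L_{jk}=0$ for $j\ne k$. The rows of $L$ sum to zero, so $\delta L=0$.

As the model varies, the eigenvector matrix ranges over the unitary group, and $(P,R)$ ranges over an open subset of $\mathcal M$. The claim thus applies to almost every model. In the original basis it gives

$$
\delta V=[\Omega_i,H(\lambda_i)],\qquad\delta R=[\Omega_i,R],\qquad i=1,2,
$$

where $\Omega_i=\mathrm{diag}(u_i,v_i)$ is anti-Hermitian and block diagonal in the basis of Eq. (6).

The difference $u_1-u_2$ commutes with $\rho$ and $V_+$, so it is generically scalar and can be absorbed into $\Omega_2$. After subtracting the change of basis generated by $\mathbb 1\otimes u_1$, we have $u_i=0$ and $\delta T=-(T+\mu_i)v_i$. Both products $(T+\mu_i)(T+\mu_i)^\dagger$ are then stationary. Since $\mu_1\neq\mu_2$,

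$$
\delta T^\dagger=-\delta T,\qquad \delta T\,T^\dagger=T\,\delta T .
$$

Generically, $T$ and $T^\dagger$ have no common eigenvalue. Then $\delta T=0$, and $T+\mu_1$ is invertible, so $v_1=0$. The original variation was therefore only a change of basis.

*Part (a).* The use of generic settings to remove the remaining ambiguities follows an idea of Sontag [21]. Every model is equivalent to one in the affine space $\Theta$ on which $\rho$ is diagonal and the first row of $A_0$ is real. This space has dimension

$$
(d-1)+(4d^2-1)-(d-1)=4d^2-1 .
$$

Where $\rho$ is nondegenerate and $A_0$ has no zero entry, an equivalence class meets $\Theta$ transversally and in finitely many points.

By the preceding step, we can choose $4d^2-1$ settings at the two biases that define an analytic map $\Phi:\Theta\to\mathbb R^{4d^2-1}$ whose Jacobian determinant is not identically zero. Its critical values form a null set, by Sard's theorem. So do the data of lower-dimensional models, which have fewer parameters. The preimage of these sets is null, because $\Phi$ is a local diffeomorphism almost everywhere.

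For almost every model, therefore, only countably many points of $\Theta$ share its data, all of them are noncritical, and no smaller model fits. By Theorem 1, each inequivalent competitor has a different survival probability as an analytic function of $(\lambda,\tau)$. Almost every additional setting excludes all of them.

Fubini's theorem gives the stated order of quantifiers, both for this setting and for $\alpha$. The exceptional sets are measurable, being projections of $\sigma$-compact sets.

*Part (b).* With fewer than $4d^2-1$ settings, the constant rank theorem gives a fibre of positive dimension through almost every point of $\Theta$. Such a fibre contains inequivalent models.

At a single bias, conjugating $H(\lambda_1)$ by $\mathrm{diag}(\mathbb 1,v)$ in Eq. (6), with $v$ unitary, preserves the survival curve, $V_+$ and $\rho$. For $v\neq\mathbb 1$ it generically changes $T$. The new model is inequivalent, because generically only scalars commute with both $V_+$ and $\rho$.

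*Part (c).* Let $\Phi_+$ collect all $4d^2$ probabilities, and let $\theta$ be the true model. The models in $\Theta$ that obey the bound on $\|V\|$ form a compact set. On it, $\Phi_+$ takes the true value only at the finitely many representatives of $\theta$, and its differential is injective there. Hence, for some finite $C$,

$$
\mathrm{dist}(\theta',[\theta])\le C\,\|\Phi_+(\theta')-\Phi_+(\theta)\| ,
$$

where $[\theta]$ is the set of those representatives.

For the least-squares estimate, the norm on the right is at most twice the norm of the sampling error. That error has mean square at most $4d^2/(4n)$. The root-mean-square error of the estimate is therefore at most $2Cd/\sqrt n$. ∎
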